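\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}

\title{Exact Flow and Vacua of the\\ Grassmannian Heterotic Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact renormalization group trajectories of the non-minimal heterotic $\mathcal N=(0,2)$ sigma model on the Grassmannian $\GG_{M,N}$ for $M\ge2$ and $N\to\infty$, which covers both the 't~Hooft and the Veneziano limits. We begin with a sum rule that expresses the $Z$ factor of the heterotic multiplet through the $c$-function of the undeformed model. It shows that the one-loop beta functions hold to all orders in a suitable scheme. Beyond perturbation theory, it fixes the boundary of unitarity, the point at which the flow stops, and the vacuum energy. Then, for all $M$ and $N$ and any nonzero deformation, we show that supersymmetry is unbroken if and only if both $M$ and $N$ are sums of prime divisors of $M+N$.
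\end{abstract}

\tableofcontents

\section*{Introduction}

Two-dimensional sigma models share asymptotic freedom, instantons and a dynamical mass scale with four-dimensional gauge theories, and some of them can be solved at large $N$~\cite{W79,DDL}. Their heterotic versions arose as world-sheet theories of non-Abelian strings in $\mathcal N=1$ gauge theories~\cite{ET,SY1}. Much is known when the target is $\mathbb{CP}(N-1)$. Supersymmetry is spontaneously broken~\cite{Tong,SY1}, the large-$N$ solution is available for any deformation~\cite{SY2}, and the ratio of the two couplings has an infrared fixed point~\cite{CS}. For symmetric K\"ahler targets, Chen, Cui, Shifman and Vainshtein~\cite{CCSV} expressed both beta functions through anomalous dimensions (see also~\cite{ChS}). They computed the latter at two loops, which gives one beta function at two loops and the other at three.

The target space
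\begin{equation}
\GG_{M,N}=\frac{SU(M+N)}{SU(M)\times SU(N)\times U(1)}
\end{equation}
was taken up by Kreshchuk, Kurianovych and Shifman~\cite{KKS}. They gave the two-loop beta functions of the geometric coupling $g^2$ and the heterotic coupling $\gamma^2$, with the fixed point $\rho_*=(M+N)/[2(MN+1)]$ for $\rho=\gamma^2/g^2$. They observed that at large $N$, with $t=(M+N)g^2$ and $\tilde t=MN\gamma^2$ fixed, the two-loop terms drop out and leave
\begin{equation}\label{oneloop}
\beta(t)=-\frac{t^2}{4\pi}\,,\qquad
\beta(\tilde t)=-\frac{\tilde t}{2\pi}\,(t-\tilde t)\,.
\end{equation}
The evidence for \eqref{oneloop} stops at two loops, and its use in~\cite{KKS} was restricted to the ultraviolet. The method of~\cite{SY2} does not apply when $M\sim N$, because the auxiliary fields are then large matrices and all planar graphs contribute. To our knowledge, neither the flow at strong coupling nor the vacuum structure of this model has been determined.

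In this paper we determine both. For $2\le M\le N$ and $N\to\infty$, we define the couplings through the propagator of the heterotic multiplet. We show that
\begin{equation}\label{invariant}
t_0=\frac{t^2}{2\tilde t}-t
\end{equation}
is exactly independent of the scale, while $t$ grows monotonically from $0$ in the ultraviolet to exactly $4\pi$ in the infrared. The all-orders validity of \eqref{oneloop} is a corollary. For arbitrary $M$ and $N$ we find an arithmetic criterion for supersymmetry breaking, of which the known $\mathbb{CP}(N-1)$ result is the case $M=1$.

The derivations are at the usual level of rigor of field theory. They rely on the known properties of the $(2,2)$ model, which are collected in Section~\ref{sec:model}, and the large-$N$ statements also rely on the standard 't~Hooft counting. In Section~\ref{sec:sum} we derive the sum rule. In Section~\ref{sec:large} we take the large-$N$ limit, and in Section~\ref{sec:beta} we obtain the flow. Section~\ref{sec:susy} treats supersymmetry breaking at finite $M$ and $N$, and Section~\ref{sec:energy} treats the vacuum energy and confinement. The appendices contain our conventions and two one-loop calculations.

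\section{The model}\label{sec:model}

We write
\begin{equation}
n=M+N\,,\qquad d=MN\,,
\end{equation}
take $M\le N$, and use a single target-space index $i=1,\dots,d$. The metric is $G_{i\bar j}=(2/g^2)\hat G_{i\bar j}$, where $\hat G$ has the K\"ahler potential $\Tr\log(1+\phi\phi^\dagger)$. The central object is the bilinear
\begin{equation}
\Sigma=\hat G_{i\bar j}\,\psi_L^{\dagger\bar j}\psi_R^i\,.
\end{equation}
In the $(2,2)$ model it is the lowest component of a twisted chiral superfield. Let $Q_L$ and $Q_R$ be the two supercharges that annihilate it, with
\begin{equation}\label{algebra}
\{Q_L,Q_L^\dagger\}=H-P\,,\qquad \{Q_R,Q_R^\dagger\}=H+P\,.
\end{equation}
The other anticommutators vanish in the vacuum sector. The top component of the superfield is $\OO=\{Q_L^\dagger,[Q_R^\dagger,\Sigma]\}$, and the Lagrangian is $\LL_{(2,2)}=g^{-2}(\OO+\OO^\dagger)$; see Appendix~\ref{app:conv}.

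We need two facts about this model. The first is that its coupling runs at one loop only~\cite{MPS},
\begin{equation}\label{th}
t_h(\mu)\equiv ng^2(\mu)=\frac{4\pi}{\log(\mu/\Lambda)}\,.
\end{equation}
Accordingly, the trace of the energy-momentum tensor is, up to a conventional sign,
\begin{equation}\label{trace}
\Theta=\frac{n}{4\pi}\,(\OO+\OO^\dagger)\,.
\end{equation}
This is exact, since $\Theta$ lies in one supermultiplet with the axial anomaly~\cite{SVZ,CCSV}.

The second fact concerns the vacua~\cite{CV,W93,ISY}. There are $\binom nM$ of them, all supersymmetric and gapped. In the $U(M)$ gauged formulation $\Sigma=\Tr\sigma$, and the eigenvalues of $\sigma$ are $M$ distinct solutions of $\sigma^n=(-1)^{M-1}\Lambda^n$. A vacuum is thus labeled by an $M$-element subset $I\subset\mathbb Z_n$. Up to a common phase,
\begin{equation}\label{SI}
\langle\Sigma\rangle_I=S_I\equiv\Lambda\sum_{k\in I}e^{2\pi ik/n}\,.
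\end{equation}
On the twisted chiral ring $\mathcal R$, and on the ground states on a circle, $\Sigma$ acts as a diagonalizable matrix with eigenvalues $S_I$. The lightest kinks move one root to a vacant neighboring position. Their mass is $(n/\pi)\Lambda\sin(\pi/n)$, which fixes the normalization of $\Lambda$.

The heterotic deformation couples $\Sigma$ linearly to a singlet Fermi multiplet $\BB=(\zeta_R,F)$~\cite{ET,CCSV},
\begin{equation}\label{Lag}
\LL=\LL_{(2,2)}+Z_0\big(\zeta_R^\dagger i\partial_L\zeta_R+|F|^2\big)
+\big(\omega\,[\BB\Sigma]_F+\text{H.c.}\big)\,,\qquad [\BB\Sigma]_F=F\Sigma+\dots
\end{equation}
Eliminating $F=-\omega^*\Sigma^\dagger/Z_0$ produces the term $-|\omega\Sigma|^2/Z_0$. Comparison with the component Lagrangian of~\cite{CCSV,KKS} identifies their couplings as
\begin{equation}\label{dict}
\kappa=\frac{\omega g^2}{2}\,,\qquad \gamma^2=\frac{|\kappa|^2}{Z_BZ_\BB}\,.
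\end{equation}
Here $Z_B$ and $Z_\BB$ are the $Z$ factors of $\psi_R$ and $\zeta_R$, with ultraviolet values $1$ and $Z_0$. The constant $\omega$ is not renormalized~\cite{CCSV}. The strength of the deformation is measured by
\begin{equation}\label{t0}
t_0\equiv\frac{2n^2Z_0}{d\,|\omega|^2}\,,
\end{equation}
which will turn out to equal \eqref{invariant}. A weak deformation means large $t_0$.

The supercharge that survives the deformation is, with a suitable choice of phases,
\begin{equation}\label{Q}
\QQ=Q_L+\omega\int\dd x^1\,\zeta_R\Sigma\,.
\end{equation}
It obeys $\QQ^2=0$, $\{\QQ,\QQ^\dagger\}=H-P$, and $\{\QQ,\zeta_R^\dagger\}=\omega\Sigma/Z_0=-F^\dagger$.

\section{Sum rule}\label{sec:sum}

In this section we work in the undeformed model, at arbitrary $M$ and $N$, in any one of its vacua $|0\rangle$. We study the Euclidean correlator
\begin{equation}\label{Pi}
\Pi(p)=\int\dd^2x\,e^{ipx}\langle\Sigma(x)\Sigma^\dagger(0)\rangle_c
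=\int\dd s\,\frac{A_\Sigma(s)}{p^2+s}\,,
\end{equation}
where $A_X(s)$ denotes the spectral density of an operator $X$. The integral will be seen to converge. A constant contact term, if one is added, can be absorbed in $Z_0$.

The state $\Sigma|0\rangle$ is annihilated by $Q_L$ and $Q_R$, and $\OO|0\rangle=Q_L^\dagger Q_R^\dagger\Sigma|0\rangle$. Let $v$ be the projection of $\Sigma|0\rangle$ on states of given energy and momentum, with $s=H^2-P^2>0$. The algebra \eqref{algebra} gives
\begin{equation}
\|Q_L^\dagger Q_R^\dagger v\|^2=(H-P)(H+P)\,\|v\|^2\,,
\end{equation}
that is, $A_\OO=sA_\Sigma$. By CPT the conjugate operators have the same densities.

The states $\OO|0\rangle$ and $\OO^\dagger|0\rangle$ lie in the images of $Q_L^\dagger$ and $Q_L$, respectively. These images are orthogonal because $Q_L^2=0$. The massive parts of $\Sigma|0\rangle$ and $\Sigma^\dagger|0\rangle$ are orthogonal for the same reason, so
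\begin{equation}\label{SS}
\langle\Sigma(x)\Sigma(0)\rangle_c=0\,.
\end{equation}
From \eqref{trace} we therefore get
\begin{equation}\label{ward}
A_\Theta(s)=2\Big(\frac{n}{4\pi}\Big)^2 s\,A_\Sigma(s)\,.
\end{equation}

Now we use the spectral form~\cite{CFL} of Zamolodchikov's theorem~\cite{Z}. (A supersymmetric reformulation in terms of the supercurrent was given in~\cite{Mus}.) It states that
\begin{equation}\label{cthm}
A_\Theta(s)=\frac{s^2}{12\pi}\,w(s)\,,\qquad w\ge0\,,\qquad
\int\dd s\,w(s)=c_{\rm UV}-c_{\rm IR}\,.
\end{equation}
Here $c_{\rm UV}=3d$ by asymptotic freedom, and $c_{\rm IR}=0$ because of the gap. The $c$-function
\begin{equation}
c(p)=\int\dd s\,w(s)\,\frac{p^2}{p^2+s}
\end{equation}
increases strictly from $0$ to $3d$. Equations \eqref{ward} and \eqref{cthm} give $A_\Sigma=2\pi s\,w/(3n^2)$. Inserting this in \eqref{Pi}, we obtain
\begin{equation}\label{sumrule}
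\Pi(p)=\frac{2\pi}{3n^2}\,\big[3d-c(p)\big]\,,\qquad
\Pi(0)=\frac{2\pi MN}{(M+N)^2}\,.
\end{equation}
The value $\Pi(0)$ is exact and is the same in all vacua.

This suggests a definition of the running 't~Hooft coupling,
\begin{equation}\label{tp}
t(p)\equiv\frac{2n^2}{d}\,\Pi(p)=4\pi\Big[1-\frac{c(p)}{3d}\Big]\,.
\end{equation}
It is finite at all scales and decreases from $t(0)=4\pi$ to $t(\infty)=0$. To compare it with \eqref{th}, note that $p\,\dd t/\dd p$ is renormalization group invariant. Its perturbative expansion is thus a power series in $t_h(p)$, and Appendix~\ref{app:loop} shows that the series starts with $-t_h^2/4\pi$. Integrating from $p=\infty$, we find
\begin{equation}\label{series}
t=t_h+t_h^2\,a(t_h)\,,
\end{equation}
where $a$ is a power series. So $t(p)$ is the usual coupling in a particular scheme.

\section{\texorpdfstring{Large-$N$}{Large-N} limit}\label{sec:large}

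We now let $N\to\infty$ at fixed $t_0$ and $p/\Lambda$. The rank $M$ may vary in any way in the range $2\le M\le N$, so all three limits listed in~\cite{KKS} are treated at once.

Since \eqref{Lag} is linear in $\BB$, integrating out the sigma-model fields gives the generating functional of connected correlators of the $\Sigma$ multiplet in the $(2,2)$ model. In terms of canonically normalized fields, $\Sigma$ is $g^2\sim1/n$ times a single trace. Every connected double-line graph has at least one index loop of each kind, which gives a factor $MN$. Each further loop brings at most $g^2M$ or $g^2N$. Hence~\cite{tH,Ven}
\begin{equation}\label{count}
\langle\Sigma\cdots\Sigma^\dagger\rangle_c=O\big(d/n^k\big)\qquad\text{for $k$ insertions}\,.
\end{equation}
As usual, we take this counting to hold for the full correlators, with $\Lambda$ as the only scale. For $k=1$ and $k=2$ it agrees with the exact formulas \eqref{SI} and \eqref{sumrule}.

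The induced action is thus $d$ times a functional of $\omega\BB/n$. By \eqref{t0}, so is the kinetic term in \eqref{Lag}. Therefore $1/d$ is the loop-counting parameter for $\BB$. In particular $Z_B=1+O(1/d)$, since $Z_B$ is generated by the exchange of $\BB$. This is the mechanism familiar from double-trace deformations of large-$N$ theories~\cite{PR}.

By \eqref{SS} there is no $FF$ term, and supersymmetry ties the self-energy of $\zeta_R$ to that of $F$. Through second order in $\BB$, the effective Lagrangian in the vacuum $I$ is
\begin{equation}\label{Leff}
\LL_{\rm eff}=\zeta_R^\dagger Z_\BB\,i\partial_L\zeta_R+F^\dagger Z_\BB F+(\omega S_IF+\text{H.c.})\,,
\end{equation}
where
\begin{equation}\label{ZB}
Z_\BB(p)=Z_0+|\omega|^2\,\Pi(p)=\frac{d\,|\omega|^2}{2n^2}\,\big[t_0+t(p)\big]\,.
\end{equation}
All planar graphs are included in \eqref{ZB}.

The linear term in \eqref{Leff} receives no corrections, by an argument of the type used in~\cite{Sei}. For constant $F$, the only available $D$-terms have the form $\int\dd^2\theta\,\BB^\dagger\BB\,(\cdots)$ and are proportional to $|F|^2$. The only available $F$-term is linear in $\BB$. Its coefficient is holomorphic in $\omega$ and independent of $Z_0$. The symmetry $\BB\to e^{i\alpha}\BB$, $\omega\to e^{-i\alpha}\omega$ makes it linear in $\omega$, so it equals $\omega S_I$.

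Eliminating $F$ from \eqref{Leff} gives $F=-\omega^*S_I^*/Z_\BB(0)$ and the energy density
\begin{equation}\label{EI}
\EE_I=\frac{|\omega S_I|^2}{Z_\BB(0)}=\frac{2n^2}{d}\,\frac{|S_I|^2}{t_0+4\pi}\,.
\end{equation}
By \eqref{count}, the terms of higher order in $F$ are suppressed by powers of
\begin{equation}\label{eps}
\epsilon\equiv\frac{|\omega F|}{n\Lambda}=\frac{2n\,|S_I|}{d\,\Lambda\,(t_0+4\pi)}\,.
\end{equation}
Because the linear term is exact, the corrections to \eqref{EI} are \emph{relative} ones, of order $\epsilon$ and $1/d$.

It remains to show that $\epsilon$ is small in the true vacuum. For $a=0,\dots,M-1$, let $k_a$ be an integer nearest to $an/M$. These integers are distinct modulo $n$, because $n/M\ge2$. Each $e^{2\pi ik_a/n}$ lies within $\pi/n$ of $e^{2\pi ia/M}$, and the latter numbers add up to zero for $M\ge2$. For $t_0\ge0$, the vacuum $I=\{k_a\}$ therefore has
\begin{equation}\label{trial}
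|S_I|\le\frac{\pi M}{n}\,\Lambda\,,\qquad \epsilon\le\frac1{2N}\,,\qquad
\EE_I\le\frac{2\pi^2M\Lambda^2}{N(t_0+4\pi)}\,.
\end{equation}

A vacuum with large $\epsilon$ cannot lie lower. To see this, put the model on a circle of length $\ell$ and let $\zeta_0=\ell^{-1}\int\dd x^1\zeta_R$, so that $\{\zeta_0,\zeta_0^\dagger\}=1/(Z_0\ell)$. In any homogeneous state at rest, the Schwarz inequality gives
\begin{equation}
|\langle F\rangle|^2=|\langle\{\QQ,\zeta_0^\dagger\}\rangle|^2
\le\langle\{\QQ,\QQ^\dagger\}\rangle\,\langle\{\zeta_0,\zeta_0^\dagger\}\rangle=\frac{\EE}{Z_0}\,.
\end{equation}
This reads $\EE\ge\frac12\,d\,t_0\Lambda^2\epsilon^2$. Comparing with \eqref{trial}, we see that for $t_0>0$ the true vacuum has $\epsilon=O(1/N)$. Thus \eqref{ZB} and \eqref{EI} hold in it, up to relative corrections $O(1/N)$. We understand $t_0=0$ as the limit $t_0\to0^+$ taken after $N\to\infty$.

The argument fails for $M=1$, where $|S_I|=\Lambda$ and $\epsilon$ is of order one. That is the case solved in~\cite{SY2}.

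\section{Beta functions}\label{sec:beta}

We define the running heterotic coupling by \eqref{dict}, with $g^2=t(p)/n$, $Z_B=1$, and $Z_\BB$ taken from \eqref{ZB}. This gives
\begin{equation}\label{flow}
\tilde t(p)=\frac{t(p)^2}{2\,[\,t(p)+t_0\,]}\,.
\end{equation}
Hence the combination \eqref{invariant} is exactly constant along the flow. Differentiating with respect to $\log p$, we obtain
\begin{equation}\label{exactbeta}
\beta(t)=-\frac{4\pi}{3d}\,p\,\frac{\dd c}{\dd p}\,,\qquad
\beta(\tilde t)=\frac{2\tilde t\,(t-\tilde t)}{t^2}\,\beta(t)\,,\qquad 0<t<4\pi\,.
\end{equation}
These equations hold at all scales. The $c$-function determines only the speed of motion along the curves \eqref{flow}, and does not affect their shape or their end points.

For fixed $M$ the speed can be found as well. Appendix~\ref{app:loop} gives
\begin{equation}\label{closed}
t=4\pi\,\frac{\tanh\vartheta}{\vartheta}\,,\qquad p=2\Lambda\sinh\vartheta\,,\qquad
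\beta(t)=-\frac{t^2}{4\pi}+\frac{t}{\cosh^2\vartheta}\,.
\end{equation}
At weak coupling the last term is $4t\,e^{-8\pi/t}$, which is invisible in perturbation theory. It cancels the first term at $t=4\pi$.

We now draw three consequences, valid for any ratio $M/N$.

\medskip\noindent\emph{All orders of perturbation theory.}
Take $t_h$ from \eqref{th} and set $\tilde t_h=t_h^2/[2(t_h+t_0)]$. This pair satisfies \eqref{oneloop} identically. From \eqref{series} and \eqref{flow},
\begin{equation}
t=t_h\,\big[1+t_h\,a(t_h)\big]\,,\qquad
\tilde t=\tilde t_h\,\frac{[1+t_h\,a(t_h)]^2}{1+2\,\tilde t_h\,a(t_h)}\,.
\end{equation}
These are power series in $t_h$ and $\tilde t_h$ whose coefficients do not involve $t_0$, so they describe a change of scheme. Therefore, \emph{there is a scheme in which \eqref{oneloop} is exact to all orders}. With two couplings this is not automatic. At $k$ loops $\beta(\tilde t)$ has $k+1$ coefficients, while a redefinition of $\tilde t$ supplies only $k$ new parameters.

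\medskip\noindent\emph{The boundary of unitarity.}
At large $d$ we have $\rho_*=n/2d$, and \eqref{flow} becomes
\begin{equation}\label{rho}
\frac{\rho}{\rho_*}=\frac{2\tilde t}{t}=\frac{t}{t+t_0}\,.
\end{equation}
The ray $\rho=\rho_*$ is thus an exact trajectory. It corresponds to $Z_0=0$, where $\BB$ is a Lagrange multiplier.

If $\rho>\rho_*$ at some scale, then $-4\pi<t_0<0$. In this case $Z_\BB$ vanishes at the unique spacelike momentum with $t(p)=|t_0|$. The Landau pole found in~\cite{KKS} therefore survives the summation of all planar graphs, as a tachyon in the propagator of $\zeta_R$.

If $\rho\le\rho_*$, then $Z_0\ge0$ and $Z_\BB>0$ at spacelike momenta. For complex $p^2$, equation \eqref{Pi} gives
\begin{equation}
\operatorname{Im}\big(p^2Z_\BB\big)=\operatorname{Im}p^2\,
\Big[Z_0+|\omega|^2\int\dd s\,\frac{s\,A_\Sigma(s)}{|p^2+s|^2}\Big]\,,
\end{equation}
and the bracket is positive. The propagator of $\zeta_R$ is a light-cone momentum times $1/(p^2Z_\BB)$. This function is singular only on the physical cut, and its imaginary part has the same sign as that of $1/p^2$. So it has a K\"all\'en--Lehmann representation with positive weight. We conclude that \emph{the propagator is free of tachyons and ghosts if and only if $\rho\le\rho_*$}.

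\medskip\noindent\emph{The end of the flow.}
As $p\to0$, the couplings approach
\begin{equation}\label{IR}
t=4\pi\,,\qquad \tilde t=\frac{8\pi^2}{4\pi+t_0}\,,\qquad
\frac{\rho_{\rm IR}}{\rho_*}=\frac{4\pi}{4\pi+t_0}\,.
\end{equation}
Both stay finite, so the $1/d$ expansion remains valid in the infrared. The perturbative equations drive $\rho$ all the way to $\rho_*$~\cite{KKS}, but the exact flow stops short of it for every $t_0>0$. Although a running coupling depends on its definition, the last ratio in \eqref{IR} is observable. By \eqref{EI}, it is the ratio of $\EE_I$ to its value on the fixed ray, whenever $S_I\ne0$.

\section{Supersymmetry breaking}\label{sec:susy}

In this section $M$, $N$, $Z_0>0$ and $\omega\ne0$ are arbitrary. The Witten index vanishes because of the zero mode of $\zeta_R$, so we compute the cohomology of $\QQ$ directly. Let $v_{M,N}$ be the number of subsets $I$ with $S_I=0$.

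Consider the model on a circle, with periodic fermions. Since $H\ge|P|$, the zero-energy states represent the cohomology of $\QQ$ in the sector $P=0$. Let $N_\zeta$ be the charge under which $\zeta_R$ has charge one and the sigma-model fields are neutral. The first term in \eqref{Q} preserves $N_\zeta$, and the second raises it by one. Conjugation by $\lambda^{N_\zeta}$ therefore replaces $\omega$ by $\lambda\omega$.

This conjugation does not spoil normalizability. A state with $N_\zeta=k$ carries right-moving momentum of order $k^2/\ell$, and at $P=0$ this must be balanced by left-movers, at an energy cost of the same order. By Witten's conjugation argument~\cite{W82}, the number of zero-energy states is then the same for all $\omega\neq0$, and we may count them at small $\omega$.

At $\omega=0$ these states form two copies of the space $V$ of ground states of the $(2,2)$ model, related by the zero mode $\zeta_0$. Perturbation theory induces a supercharge on them as a series in $\omega$, in which the term $\omega^k$ raises $N_\zeta$ by $k$. Only two adjacent values of $N_\zeta$ occur. Hence only the first-order term survives, and it equals
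\begin{equation}
\omega\ell\,\zeta_0\,\Sigma|_V\,.
\end{equation}
Its cohomology is the kernel plus the cokernel of $\Sigma|_V$, whose eigenvalues are the $S_I$. Thus \emph{on a circle of any length there are exactly $2v_{M,N}$ zero-energy states}. If $v_{M,N}>0$, the energy density vanishes in infinite volume too, and supersymmetry is unbroken.

If $v_{M,N}=0$, we must still exclude a restoration of supersymmetry in infinite volume. For this we repeat the argument with local operators. Assign spins as in the A-twist, so that $\QQ$, $\Sigma$ and $\zeta_R^\dagger$ are scalars and $\zeta_R$ has spin one. In the undeformed model the cohomology of $Q_L$ contains only non-negative spins, and its scalar part is $\mathcal R$~\cite{W05,ADE}. So at $\omega=0$ the scalar cohomology is $\mathcal R\oplus\zeta_R^\dagger\mathcal R$.

The term with $\omega^*$ in the action is $\QQ$-exact and plays no role. Counting $N_\zeta$ again leaves only the first-order map
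\begin{equation}
\zeta_R^\dagger X\longmapsto(\omega/Z_0)\,\Sigma X\,,\qquad X\in\mathcal R\,.
\end{equation}
When no $S_I$ vanishes, $\Sigma$ has an inverse in $\mathcal R$, which is a polynomial in $\Sigma$. Then
\begin{equation}\label{one}
1=\big\{\QQ,\;(Z_0/\omega)\,\zeta_R^\dagger\Sigma^{-1}+\dots\big\}\,.
\end{equation}
The dots stand for terms of higher $N_\zeta$, which are finite in number on dimensional grounds. Taking the expectation value of \eqref{one} shows that no vacuum is supersymmetric. An identity of this kind was found for other $(0,2)$ models in~\cite{TY}.

Finally we use a theorem of Sivek~\cite{Sivek}, which builds on~\cite{LamL}. For $n\ge2$ and $0\le k\le n$, there are $k$ distinct $n$-th roots of unity with zero sum if and only if both $k$ and $n-k$ are linear combinations of the prime divisors of $n$ with non-negative integer coefficients. We arrive at the following criterion.
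\begin{quote}
\emph{The heterotic $\GG_{M,N}$ model has a supersymmetric vacuum if and only if both $M$ and $N$ are sums of prime divisors of $M+N$, with repetitions allowed.}
\end{quote}

For $M=1$ supersymmetry is always broken, in agreement with~\cite{Tong,SY1,SY2}. It is also broken whenever $M+N$ is prime, and it is unbroken whenever $M$ and $N$ have a common factor. For instance, the model $\GG_{10,30}$, used as the example in~\cite{KKS}, preserves supersymmetry, while $\GG_{10,31}$ breaks it.

The closest earlier statement is Tong's condition that $\sigma=0$ be a vacuum, for $\mathbb{CP}(N-1)$ with twisted masses~\cite{Tong}. The same vanishing sums of roots of unity govern the singularities of $(2,2)$ $SU(k)$ gauge theories~\cite{HT}. They also appear in the study of coinciding eigenvalues in the quantum cohomology of Grassmannians~\cite{Cotti}.

The criterion can be checked in part at weak coupling. The transformation $\psi_R\to y\psi_R$, $\zeta_R\to y^{-1}\zeta_R$ with $y^n=1$ is free of anomalies and commutes with $\QQ$. Up to a phase, the index twisted by it equals $1-y$ times the Poincar\'e polynomial of $\GG_{M,N}$, which is the Gaussian binomial $\binom nM_y$. If $y$ has order $k$, this binomial equals $\binom{n/k}{M/k}$ when $k$ divides $M$, and vanishes otherwise. So the indices confirm that supersymmetry is unbroken when $\gcd(M,N)>1$.

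If $n$ is a power of a prime $q$, the vanishing subsets are the unions of regular $q$-gons. Their number is $\binom{n/q}{M/q}$ when $q$ divides $M$, which matches the index with $k=q$. In general the criterion is stronger than the indices. For $\GG_{5,7}$ all of them vanish, yet supersymmetry is unbroken, because $5=2+3$ and $7=2+2+3$.

\section{Vacuum energy and confinement}\label{sec:energy}

By Section~\ref{sec:large}, for $M\ge2$ and large $N$ the ground-state energy density is
\begin{equation}\label{Evac}
\EE_{\rm vac}=\frac{2(M+N)^2\Lambda^2}{MN\,(t_0+4\pi)}\;
\min_{|I|=M}\Big|\sum_{k\in I}e^{2\pi ik/(M+N)}\Big|^2\,\big[1+O(1/N)\big]\,.
\end{equation}
It vanishes exactly in the cases found in Section~\ref{sec:susy}. By \eqref{trial} it is at most $\pi M\Lambda^2/2N$, far below the natural scale $MN\Lambda^2$. For $M=2$ the minimal modulus of the sum is $0$ for even $N$ and $2\sin(\pi/2n)$ for odd $N$. In the latter case $\EE_{\rm vac}=\pi^2\Lambda^2/[N(t_0+4\pi)]$ to leading order.

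In the heterotic $\mathbb{CP}(N-1)$ model all vacua are degenerate and the kinks are free~\cite{SY2}. For $M\ge2$ the vacua split according to $|S_I|$. Consider an elementary kink-antikink pair in a supersymmetric vacuum. Between the two, one root is displaced by one step, so $|S|=2\Lambda\sin(\pi/n)$ there. By \eqref{EI} the pair is confined, with the string tension
\begin{equation}
T=\frac{8\pi^2\Lambda^2}{MN\,(t_0+4\pi)}\,\big[1+O(1/N)\big]\,.
\end{equation}

The sum rule also gives information at finite $M$ and $N$. There, loops of $\BB$ first affect $Z_\BB$ at relative order $|\omega|^4/Z_0^2$, and so do the terms cubic in $F$. Hence in every vacuum, and exactly in $g^2$,
\begin{equation}\label{finite}
\EE_I=\frac{2n^2|S_I|^2}{d\,t_0}\Big[1-\frac{4\pi}{t_0}+O(t_0^{-2})\Big]\,.
\end{equation}
For $M=1$ the first term was known~\cite{SY1}. The second term can be compared with the large-$N$ solution of~\cite{SY2},
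\begin{equation}
\EE=\frac{n\Lambda^2}{4\pi}\,\big(1-e^{-u}\big)\,,\qquad
u=\frac{4\pi|\omega|^2}{nZ_0}\simeq\frac{8\pi}{t_0}\,.
\end{equation}
Its expansion is proportional to $u(1-u/2+\dots)$, which reproduces both terms of \eqref{finite}.

\section*{Conclusions}

We have found the renormalization group trajectories of the heterotic Grassmannian model in the 't~Hooft and Veneziano limits at all scales. The one-loop beta functions are exact to all orders in a suitable scheme, and the fixed ray is the exact boundary of unitarity. The flow ends at the finite couplings \eqref{IR}, which also determine the vacuum energy. The key input is the sum rule \eqref{sumrule}, which makes it unnecessary to evaluate the planar graphs.

At finite $M$ and $N$, the number of supersymmetric ground states is given by a count of vanishing sums of roots of unity. Supersymmetry breaking, which is unavoidable for projective spaces, thus depends on the arithmetic of $M$ and $N$.

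Two questions remain open. For $M\sim N$ we have not computed the $c$-function between its end values, so the non-perturbative speed of the flow is explicit only at fixed $M$. We also have not summed the $1/(MN)$ corrections, to which the two-loop terms of~\cite{CCSV,KKS} belong.

\appendix

\section{Conventions}\label{app:conv}

We use $\partial_{L,R}=\partial_0\pm\partial_1$ and $\beta(X)=\dd X/\dd\log\mu$. As in~\cite{CCSV}, the kinetic terms are
\begin{equation}
G_{i\bar j}\big(\partial_\mu\phi^{\dagger\bar j}\partial^\mu\phi^i
+\psi_L^{\dagger\bar j}i\nabla_R\psi_L^i+\psi_R^{\dagger\bar j}i\nabla_L\psi_R^i\big)\,.
\end{equation}
Up to phases, the supercharges normalized as in \eqref{algebra} are
\begin{equation}
Q_L^\dagger=\int\dd x^1\,G_{i\bar j}\,\partial_L\phi^{\dagger\bar j}\psi_L^i\,,\qquad
Q_R^\dagger=\int\dd x^1\,G_{i\bar j}\,\psi_R^{\dagger\bar j}\partial_R\phi^i\,.
\end{equation}
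They send $\psi_L^\dagger$ to $\partial_L\phi^\dagger$ and $\psi_R$ to $\partial_R\phi$. With a suitable choice of the phases,
\begin{equation}
\OO=\hat G_{i\bar j}\,\partial_L\phi^{\dagger\bar j}\partial_R\phi^i+\text{fermions}\,.
\end{equation}
The real part of $\OO$ is $(g^2/2)\LL_{(2,2)}$, and its imaginary part is proportional to the topological density. Together with $\dd(g^{-2})/\dd\log\mu=n/4\pi$, this gives \eqref{trace}.

\section{One-loop calculations}\label{app:loop}

We first take weak coupling and arbitrary $M$ and $N$. In terms of canonical fermions, $\Sigma=(g^2/2)\,\psi_L^{\dagger i}\psi_R^i+\dots$, and each propagator has modulus $1/(2\pi|x|)$. Therefore
\begin{equation}
\langle\Sigma(x)\Sigma^\dagger(0)\rangle\simeq\frac{d\,g^4}{16\pi^2x^2}\,,\qquad
p\,\frac{\dd\Pi}{\dd p}\simeq-\frac{d\,g^4}{8\pi}\,.
\end{equation}
By \eqref{tp}, this means $p\,\dd t/\dd p\simeq-t_h^2/4\pi$. By \eqref{dict} and \eqref{ZB}, it also gives $-\dd\log Z_\BB/\dd\log p=d\,\gamma^2/2\pi$, which is the known one-loop anomalous dimension~\cite{CCSV}.

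Next we take fixed $M$ and $N\to\infty$, and follow the standard treatment of the gauged formulation~\cite{W79,DDL}. Integrating out the $n$ flavors at one loop gives, for the diagonal components of the gauge multiplet, $M$ decoupled copies of the quadratic action of $\mathbb{CP}(n-1)$. In each copy we rotate the expectation value to the real axis and write $\operatorname{Re}\sigma_a=\Lambda+\varphi$.

After a shift of the Lagrange multiplier by $|\sigma_a|^2$, the field $\varphi$ couples only to the fermions, and it has the tree-level inverse propagator $4/g^2$. The fermion loop adds
\begin{equation}
n\,(p^2+4\Lambda^2)\,J(p)-2n\int\frac{\dd^2k}{(2\pi)^2}\,\frac1{k^2+\Lambda^2}\,,
\end{equation}
where, with $p=2\Lambda\sinh\vartheta$,
\begin{equation}
J(p)=\int\frac{\dd^2k}{(2\pi)^2}\,\frac1{(k^2+\Lambda^2)\,[(k+p)^2+\Lambda^2]}
=\frac{\vartheta}{4\pi\Lambda^2\sinh\vartheta\cosh\vartheta}\,.
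\end{equation}
The gap equation cancels the tadpole against the tree-level term. The inverse propagator of $\varphi$ is thus $(n/\pi)\,\vartheta\coth\vartheta$.

By \eqref{SS}, applied to each copy, $\operatorname{Im}\sigma_a$ has the same propagator as $\varphi$. Summing over the $M$ copies, we get
\begin{equation}
\Pi(p)=\frac{2\pi M}{n}\,\frac{\tanh\vartheta}{\vartheta}\,.
\end{equation}
With \eqref{tp} and $\dd\vartheta/\dd\log p=\tanh\vartheta$, this is \eqref{closed}. The calculation does not use the $c$-theorem, so its value at $p=0$ is an independent check of \eqref{sumrule}.

\end{document}
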